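\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\prf{\noindent{\bf Proof:}\ }
\newcommand\qed{\begin{flushright}{\bf q.e.d.}\end{flushright}}
\newcommand\bits{\{0,1\}}
\newcommand\Share{\mathrm{Share}}
\newcommand\Rec{\mathrm{Rec}}
\newcommand\Enc{\mathrm{Enc}}
\newcommand\Dec{\mathrm{Dec}}
\newcommand\CC{\mathcal{C}}

\begin{document}

\title{Secret sharing for monotone P\\ and witness encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a question of Komargodski, Naor and Yogev about computational
secret sharing:
\begin{itemize}
\item {\em Can secret sharing for monotone P be used to obtain secret sharing
for monotone NP?}
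\end{itemize}
By a scheme for monotone P we mean one that receives a circuit, negations
allowed, and has to work whenever the function it computes is monotone.
For such schemes the answer is affirmative.

The proof attaches to a 3CNF formula $\varphi$ a depth three circuit that
computes a monotone function iff $\varphi$ is unsatisfiable. A satisfying
assignment of $\varphi$ lets one find a random accepted set inside a random
rejected one. Using this circuit we show that:
\begin{itemize}
\item a scheme for the monotone functions given by depth three circuits yields
{\bf witness encryption} for NP, by a black-box construction and with no further
assumption,
\item this holds even if the scheme needs logarithmic advice depending on the
circuit,
\item if one-way functions exist, then secret sharing for depth three, for
monotone P and for monotone NP are all equivalent to witness encryption.
\end{itemize}
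In particular, extending Yao's scheme from negation-free circuits to all
circuits computing monotone functions, under the same assumption, would base
public-key encryption on one-way functions. In depth two, perfect schemes exist
unconditionally.
\end{abstract}

\section{Introduction}

A {\bf secret sharing scheme} distributes a secret among parties $1,\dots,N$ so
that the authorized sets of parties can recover it and the other sets learn
nothing about it (Blakley \cite{Bla}, Shamir \cite{Sha}). We identify subsets of
$\{1,\dots,N\}$ with strings in $\bits^N$. The authorized sets are then described
by a monotone Boolean function, the {\bf access structure}.

In the computational setting the dealer, the parties and the adversary all run in
polynomial time. A natural goal is then to handle {\bf monotone P}, the monotone
functions that can be efficiently evaluated. The basic constructions need more:
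they follow, gate by gate, a description of the function that has no negations.
Benaloh and Leichter \cite{BenLei} gave a perfect scheme for negation-free
formulas. Yao gave a computational scheme for negation-free circuits from any
one-way function (see \cite{Bei}), and its shares were later shortened under
stronger assumptions \cite{ABIKLV,LNW}. By the lower bounds of Razborov
\cite{Raz} and Tardos \cite{Tar}, small negation-free circuits do not cover
monotone P.

Rudich proposed to go further, to {\bf monotone NP}, where an authorized set must
also hold a witness of being authorized. This notion is well understood.
Komargodski, Naor and Yogev \cite{KNY} proved that, given one-way functions, it
is equivalent to {\bf witness encryption} for NP. In that primitive, due to Garg,
Gentry, Sahai and Waters \cite{GGSW}, a message is encrypted to a formula. Any
satisfying assignment decrypts it, and it stays hidden if the formula is
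unsatisfiable.

This leaves monotone P between one-way functions and witness encryption. Among
the open problems in \cite[Sec.5]{KNY} is the following one:
\begin{itemize}
\item {\em Can secret sharing for monotone P be used, in a black-box manner, to
obtain secret sharing for monotone NP?}
\end{itemize}
We take the hypothesis in the form in which Yao's theorem provides it for
negation-free circuits: the scheme gets the description of the access structure
as an input.

Throughout, {\bf efficient} means probabilistic and running in polynomial time on
all inputs. Adversaries, including those against one-way functions, are
non-uniform. Two distributions depending on $\lambda$ and on other parameters are
{\bf indistinguishable} if for every polynomial $p$ there is a negligible
$\epsilon$ such that no circuit of size $p(\lambda)$ tells them apart with
advantage above $\epsilon(\lambda)$, whatever the other parameters are.

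\begin{definition} \label{scheme}
Let $\CC$ be a class of Boolean circuits, possibly with negations. A {\bf scheme
for $\CC$} is a pair of efficient algorithms $(\Share,\Rec)$. For $C\in\CC$ with
$N$ inputs and of size at most $\lambda$, and for a bit $s$, the algorithm
$\Share(1^\lambda,C,s)$ outputs $\sigma=(\sigma_0,\sigma_1,\dots,\sigma_N)$.
For a set $z$, let $\sigma_z$ consist of $\sigma_0$ and of all $\sigma_i$ with
$i\in z$. The algorithm $\Rec$ outputs a bit. Whenever $C$ computes a monotone
function we require:
\begin{enumerate}
\item (correctness) if $C(z)=1$ then $\Rec(1^\lambda,C,z,\sigma_z)=s$, except
with probability $\delta(\lambda)$, for a fixed negligible $\delta$;
\item (privacy) if $C(z)=0$ then the distributions of $\sigma_z$ for $s=0$ and
for $s=1$ are indistinguishable.
\end{enumerate}
Nothing is required if $C$ computes a function that is not monotone.
\end{definition}

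A {\bf scheme for monotone P} is a scheme for the class of all circuits. A
{\bf scheme for monotone NP} is defined in the same way for nondeterministic
circuits $C(z,w)$ such that $\exists w\,C(z,w)$ is monotone in $z$, with $\Rec$
receiving also a witness $w$. Longer secrets can be shared bit by bit.

The difficulty of the problem lies in the last sentence of Definition
\ref{scheme}. Suppose the scheme were correct on all circuits. To encrypt to
$\varphi$ we could then share the message with respect to $\varphi$ itself and
publish all shares. An unsatisfiable $\varphi$ computes the monotone function $0$,
which gives security, and a satisfying assignment is an accepted set, which gives
decryption. But a satisfiable $\varphi$ is in general not monotone. A legitimate
scheme may fail on it, and the sender, who knows no accepted set, will not notice.

\bigskip

In Section \ref{gadget} we construct a circuit for which the sender can sample
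accepted sets with exactly the distribution the receiver will use. In Section
\ref{we} the sender uses these samples to test the scheme, and this gives witness
encryption. The test also lets the sender search through polynomially many
candidate schemes, so the scheme may depend on the circuit in a mildly
non-uniform way. Section \ref{equiv} answers the question above. Section
\ref{remarks} shows that depth three is optimal and that, unless the polynomial
hierarchy collapses, the class of circuits cannot be replaced by one complete
function. In Section \ref{concl} we state what is left open. This includes the
weaker hypothesis that each monotone language in P has some unrelated scheme of
its own.

\bigskip

We know of no earlier result deriving a public-key primitive from secret sharing
for access structures that are easy to evaluate. The implications by Rudich and in
\cite{KNY} start from NP-complete access structures. For monotone P,
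Vaikuntanathan and Vasudevan \cite{VV} gave evidence against
information-theoretic schemes whose sharing time is independent of the time needed
to evaluate the structure. Applebaum and Nir \cite{AppNir} proved that the best
share size of a given negation-free formula is coNP-hard to estimate.

Several ingredients of the proof are known. The clause parties of Section
\ref{gadget} come from the standard encoding of a lifted formula as a monotone
function (Raz and McKenzie \cite{RazMcK}, G\"o\"os and Pitassi \cite{GooPit}).
Cavalar, de Rezende, Gray and Santhanam \cite{CRGS} recently used such encodings
to prove hardness of learning monotone circuits. Pairs of labels with a common
difference are the free-XOR device of Kolesnikov and Schneider \cite{KolSch}.
Testing candidates and combining those that pass is how universal constructions
are obtained by Harnik et al.\ \cite{HKNRR} and, for witness encryption, by
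Ananth et al.\ \cite{AJNSY}. What is new is the circuit of Section \ref{gadget}
and its use in testing a scheme outside of its promise.

\section{Monotonicity vs.\ satisfiability} \label{gadget}

Fix a 3CNF formula $\varphi=K_1\wedge\dots\wedge K_m$ in variables indexed by
$1,\dots,n$. We assume, as we may, that each clause $K_j$ has three distinct
variables, and we denote the set of their indices by $V_j$. For $u\in\bits^n$ let
$u|_j\in\bits^{V_j}$ be the restriction of $u$ to $V_j$. Vectors and matrices are
over the two-element field.

There will be $8m+4n^2$ parties:
\begin{itemize}
\item {\bf clause parties} $[j,\gamma]$, for $j\le m$ and $\gamma\in\bits^{V_j}$;
\item {\bf label parties} $[i,b,t,v]$, for $i,t\le n$ and $b,v\in\bits$.
\end{itemize}
Think of each pair $(i,b)$ as a {\bf slot} that can hold an $n$-bit label. The
party $[i,b,t,v]$ says that the $t$-th bit of this label is $v$. A slot $(i,b)$ is
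{\bf full} in a set $z$ if for every $t$ the set $z$ contains at least one of
$[i,b,t,0]$ and $[i,b,t,1]$.

For $\alpha,\beta\in\bits^n$ and $L,R\in\bits^{n\times n}$ define two sets of
parties:
\begin{align*}
X(\alpha,L)\ :=\ &\{[j,\alpha|_j] : j\le m\}\ \cup\
\{[i,\alpha_i,t,L_{it}] : i,t\le n\}\ ,\\[1mm]
Y(\beta,R)\ :=\ &\{[j,\gamma] : j\le m,\ \gamma\oplus\beta|_j
\mbox{ satisfies } K_j\}\\
&\cup\ \{[i,b,t,R_{it}\oplus b\beta_t] : i,t\le n,\ b\in\bits\}\ .
\end{align*}
Thus for each $i$ the set $X(\alpha,L)$ fills one slot, selected by $\alpha_i$.
The set $Y(\beta,R)$ fills both, with labels that differ by $\beta$. By a
{\bf random $X$} or a {\bf random $Y$} we mean the respective set with uniformly
chosen parameters. Both can be sampled from $\varphi$ alone.

\begin{lemma} \label{coupling}
Let $a$ satisfy $\varphi$. Given $(\beta,R)$, put
\begin{equation} \label{map}
\alpha:=a\oplus\beta\ ,\qquad L_{it}:=R_{it}\oplus\alpha_i\beta_t\ .
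\end{equation}
Then $X(\alpha,L)\subseteq Y(\beta,R)$, and the map
$(\beta,R)\mapsto(\alpha,L)$ is a bijection. In particular, it takes a random $Y$
to a random $X$ contained in it.
\end{lemma}

\prf
The party $[j,\alpha|_j]$ is in $Y(\beta,R)$ because
$\alpha|_j\oplus\beta|_j=a|_j$ satisfies $K_j$. The party $[i,\alpha_i,t,L_{it}]$
is in $Y(\beta,R)$ by the choice of $L_{it}$. The inverse map is given by
$\beta=a\oplus\alpha$ and $R_{it}=L_{it}\oplus\alpha_i\beta_t$.
\qed

We want a small circuit that accepts all sets $X$, rejects all sets $Y$, and is
monotone when $\varphi$ is unsatisfiable. The problem is to treat the supersets of
the sets $X$, which may contain many choices of $\alpha$. This is what the labels
are for: as soon as a set fills both slots of some $i$, it exhibits a vector
$\beta$, and we can look for a clause that $\beta$ gets wrong.

\begin{definition} \label{circuit}
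Consider the following two properties of a set $z$ of parties.
\begin{itemize}
\item $E(z)$: For every $i$ exactly one of the slots $(i,0)$, $(i,1)$ is full in
$z$ and, denoting it by $(i,\alpha_i)$, the set $z$ contains $[j,\alpha|_j]$ for
all $j\le m$.
\item $D(z)$: There are $i\le n$, $j\le m$ and $\gamma,v,v'\in\bits^{V_j}$ such
that $\gamma\oplus v\oplus v'$ falsifies $K_j$, and $z$ contains the seven parties
$$
[j,\gamma]\ ,\qquad [i,0,t,v_t]\ ,\ [i,1,t,v'_t]\quad (t\in V_j)\ .
$$
\end{itemize}
Put $Q_\varphi(z):=E(z)\vee D(z)$.
\end{definition}

\begin{lemma} \label{values}
For every $\varphi$, the function $Q_\varphi$ accepts all sets $X(\alpha,L)$ and
rejects all sets $Y(\beta,R)$.
\end{lemma}

\prf
In $X(\alpha,L)$ the slot $(i,\alpha_i)$ is full, the slot $(i,1-\alpha_i)$ is
empty, and all parties $[j,\alpha|_j]$ are present. So $E$ holds.

In $Y(\beta,R)$ all slots are full, so $E$ fails. If $Y(\beta,R)$ contains seven
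parties as displayed in the definition of $D$, then $v_t=R_{it}$ and
$v'_t=R_{it}\oplus\beta_t$ for $t\in V_j$. Hence
$\gamma\oplus v\oplus v'=\gamma\oplus\beta|_j$. This assignment satisfies $K_j$,
because $[j,\gamma]\in Y(\beta,R)$. So $D$ fails too.
\qed

\begin{lemma} \label{monotone}
$Q_\varphi$ is monotone iff $\varphi$ is unsatisfiable.
\end{lemma}

\prf
If $\varphi$ is satisfiable then, by Lemmas \ref{coupling} and \ref{values}, some
accepted set is contained in a rejected one.

Assume $\varphi$ is unsatisfiable. Let $U(z)$ say that $z$ contains some set
$X(\alpha,L)$. Both $U$ and $D$ are monotone, so it suffices to prove that
$$
E\vee D\ \equiv\ U\vee D\ .
$$
If $E(z)$ holds, take the $\alpha$ from its definition. The slots $(i,\alpha_i)$
are full, so we can choose $L$ with $[i,\alpha_i,t,L_{it}]\in z$ for all $i,t$.
Then $X(\alpha,L)\subseteq z$, and $U(z)$ holds.

Now let $X(\alpha,L)\subseteq z$ and assume that $E(z)$ fails. All slots
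$(i,\alpha_i)$ are full in $z$ and all parties $[j,\alpha|_j]$ are in $z$. So $E$
can fail only because for some $i$ both slots are full. Fix such an $i$ and choose
$u,u'\in\bits^n$ with
$$
[i,0,t,u_t]\in z\quad\mbox{ and }\quad [i,1,t,u'_t]\in z\ ,\quad
\mbox{ for all } t\le n\ .
$$
As $\varphi$ is unsatisfiable, the assignment $\alpha\oplus u\oplus u'$ falsifies
some clause $K_j$. Then $i$, $j$, $\gamma:=\alpha|_j$, $v:=u|_j$ and $v':=u'|_j$
witness $D(z)$.
\qed

\begin{lemma} \label{depth}
From $\varphi$ one can construct in polynomial time an AND-OR-AND formula
computing $Q_\varphi$, with bottom fan-in at most $7$ and with negations at the
inputs only.
\end{lemma}

\prf
Write $z[\dots]$ for the input bit of the party $[\dots]$. The property $D$ is a
DNF with $64nm$ terms of width $7$, since $v'$ is determined by $j,\gamma,v$. The
DNF
$$
W_{i,b}\ :=\ \bigvee_{t\le n}\big(\neg z[i,b,t,0]\wedge\neg z[i,b,t,1]\big)
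$$
says that the slot $(i,b)$ is not full. The property $E$ is the conjunction of the
following $n^3+n+8m$ DNFs:
\begin{enumerate}
\item $z[i,0,t,0]\vee z[i,0,t,1]\vee z[i,1,t',0]\vee z[i,1,t',1]$, for all
$i,t,t'$;
\item $W_{i,0}\vee W_{i,1}$, for all $i$;
\item $z[j,\gamma]\vee\bigvee_{i\in V_j}W_{i,\gamma_i}$, for all $j,\gamma$.
\end{enumerate}
Indeed, the first group says that each $i$ has at least one full slot and the
second that it has at most one. Given that, the third group says that
$[j,\alpha|_j]\in z$ for all $j$. Hence $Q_\varphi$ is the conjunction of the DNFs
$F\vee D$, with $F$ ranging over this list.
\qed

\noindent{\bf Notation:} {\em From now on $Q_\varphi$ denotes this formula,
$c\ge 1$ is a constant such that its size is at most $|\varphi|^c$, and $\CC_3$ is
the class of AND-OR-AND formulas of bottom fan-in at most $7$.}

\section{Witness encryption} \label{we}

By the Cook--Levin reduction it is enough to define witness encryption for 3CNF
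formulas.

\begin{definition}
A {\bf witness encryption scheme} is a pair of efficient algorithms
$\Enc(1^\lambda,\varphi,s)$ and $\Dec(1^\lambda,\varphi,a,\cdot)$, for 3CNF
formulas with $|\varphi|\le\lambda$ and bits $s$, such that:
\begin{enumerate}
\item if $a$ satisfies $\varphi$ then $\Dec$ recovers $s$ from
$\Enc(1^\lambda,\varphi,s)$, except with a probability bounded by a fixed
negligible function of $\lambda$;
\item if $\varphi$ is unsatisfiable then $\Enc(1^\lambda,\varphi,0)$ and
$\Enc(1^\lambda,\varphi,1)$ are indistinguishable.
\end{enumerate}
\end{definition}

We shall build it from an object weaker than the one in Definition \ref{scheme}.

\begin{definition}
In a {\bf scheme with advice}, $\Share$ and $\Rec$ receive an extra input
$h\in\bits^{\lceil d\log\lambda\rceil}$, for a constant $d\ge 0$. Correctness and
privacy are required only for $h=h(\lambda,C)$, where $h(\cdot,\cdot)$ is an
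arbitrary, possibly non-computable, function.
\end{definition}

Ordinary schemes are the case $d=0$. The advice can be the program of a universal
machine. So the definition covers any assignment of sharing and reconstruction
circuits to $(1^\lambda,C)$ whose conditional time-bounded Kolmogorov complexity
$Kt$, in the sense of Levin \cite{Lev84}, is $O(\log\lambda)$. We shall go through
all such short descriptions, as in Levin's universal search \cite{Lev73} and as
Kraj\'{\i}\v{c}ek \cite[Sec.3]{Kra} does for proofs of small conditional $Kt$
complexity. Unlike a proof, a scheme cannot be fully verified: we can test its
correctness but not its privacy. We therefore use all candidates that pass the
test, in such a way that one private candidate suffices.

\bigskip

Let $(\Share,\Rec)$ be any pair of efficient algorithms with the syntax of a
scheme with advice. Given $\varphi$ with $|\varphi|\le\lambda$, put
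$\mu:=\lambda^c$ and $H:=\bits^{\lceil d\log\mu\rceil}$. For $h\in H$ write
$\Share_h$ and $\Rec_h$ for the two algorithms with the inputs $1^\mu$,
$Q_\varphi$ and $h$ fixed.

A {\bf trial} for $h\in H$ and a bit $s'$ is the following experiment. Sample
$\sigma\leftarrow\Share_h(s')$ and, independently, a random $X$. The trial
{\bf fails} if $\Rec_h(X,\sigma_X)\ne s'$. Let $p_{h,s'}$ be the probability of
failure.

The algorithm $\Enc(1^\lambda,\varphi,s)$ computes as follows:
\begin{enumerate}
\item For each $h\in H$ and each bit $s'$ it runs $\lambda$ independent trials.
Let $S$ be the set of all $h$ for which none of these $2\lambda$ trials fails.
\item It chooses independent random bits $s_h$, $h\in S$, and puts
$s_*:=s\oplus\bigoplus_{h\in S}s_h$.
\item For each $h\in S$ it produces $\lambda$ independent {\bf blocks}
$$
\big(\beta,\ R,\ \sigma_{Y(\beta,R)}\big)\ ,
$$
each with a fresh uniform $(\beta,R)$ and a fresh
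$\sigma\leftarrow\Share_h(s_h)$.
\item It outputs $S$, $s_*$ and all blocks.
\end{enumerate}
If $S$ is empty then the message is sent in the clear. For a genuine scheme this
will be likely only when $\varphi$ is satisfiable, and then no secrecy is
required.

The algorithm $\Dec$, holding a satisfying assignment $a$, processes a block
belonging to $h$ by computing $X=X(\alpha,L)$ from (\ref{map}). By Lemma
\ref{coupling} the block contains $\sigma_X$, so it can run
$\Rec_h(X,\sigma_X)$. It lets $\hat s_h$ be the majority of the $\lambda$ results
for $h$, and it outputs $s_*\oplus\bigoplus_{h\in S}\hat s_h$.

Both algorithms are efficient, as $|H|\le 2\mu^d$. Note that the next lemma
assumes nothing about the behavior of $\Share$ and $\Rec$.

\begin{lemma} \label{correct}
If $a$ satisfies $\varphi$ then $\Dec$ recovers $s$, except with probability at
most $|H|\exp(-\lambda/8)$.
\end{lemma}

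\prf
Condition on $S$ and on the bits $s_h$, and consider a block belonging to $h$. The
pair $(\beta,R)$ is uniform and independent of $\sigma$. By Lemma \ref{coupling},
the set used by $\Dec$ is a random $X$ independent of $\sigma$. Hence decoding the
$\lambda$ blocks of $h$ amounts to $\lambda$ independent trials for $h$ and $s_h$.

Decryption can err only if some $h$ is in $S$ and has $\hat s_h\ne s_h$. Fix
$h\in H$. If $p_{h,0}\ge 1/4$ or $p_{h,1}\ge 1/4$, then $h\in S$ has probability
at most $(3/4)^\lambda\le\exp(-\lambda/8)$. Otherwise, by Hoeffding's inequality,
at least half of the $\lambda$ trials fail with probability at most
$\exp(-2\lambda(1/4)^2)=\exp(-\lambda/8)$. A union bound over $h$ completes the
proof.
\qed

\begin{lemma} \label{secure}
Assume that $(\Share,\Rec)$ is a scheme with advice for a class $\CC$. Then
$\Enc(1^\lambda,\varphi,0)$ and $\Enc(1^\lambda,\varphi,1)$ are indistinguishable
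for unsatisfiable formulas $\varphi$ with $Q_\varphi\in\CC$.
\end{lemma}

\prf
By Lemma \ref{monotone} the function $Q_\varphi$ is monotone, so correctness and
privacy hold for the advice $g:=h(\mu,Q_\varphi)$. All sets $X$ are accepted by
Lemma \ref{values}. Hence $p_{g,0},p_{g,1}\le\delta(\mu)$, and
$$
\Pr[g\notin S]\ \le\ 2\lambda\,\delta(\mu)\ .
$$
The distribution of $S$ does not depend on $s$. Condition on any $S$ containing
$g$.

The bits of step 2 can be sampled in another order: choose $s_*$ and the bits
$s_h$ with $h\ne g$ uniformly, and let $s_g$ be the sum of these bits and $s$.
Condition also on $s_*$, on the bits $s_h$ with $h\ne g$, and on all blocks not
belonging to $g$. What remains of the ciphertext are the $\lambda$ independent
blocks of $g$. They share one bit if $s=0$ and the opposite bit if $s=1$.

Switch these blocks from one bit to the other, one block at a time. In one step we
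may fix the other blocks and the pair $(\beta,R)$ of the current block. The two
hybrids then differ only in $\sigma_{Y(\beta,R)}$, and $Y(\beta,R)$ is rejected by
$Q_\varphi$ (Lemma \ref{values}). A distinguisher of polynomial size for the
ciphertexts thus becomes, with the fixed data hardwired, a distinguisher of
polynomial size for the shares of an unauthorized set. By privacy its advantage is
at most $\epsilon(\mu)$, for a negligible $\epsilon$ independent of the fixed data.

The total advantage is at most $2\lambda\,\delta(\mu)+\lambda\,\epsilon(\mu)$,
which is negligible in $\lambda$.
\qed

Lemmas \ref{depth}, \ref{correct} and \ref{secure} give the main result.

\begin{theorem} \label{main}
If there is a scheme with advice for $\CC_3$, in particular if there is a scheme
for monotone P, then there is a witness encryption scheme for NP. The construction
uses $\Share$ and $\Rec$ only as black boxes.
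\end{theorem}

\section{Monotone P vs.\ monotone NP} \label{equiv}

Recall that one-way functions yield a pseudorandom generator $G$ mapping $k$ bits
to $2k$ bits, for all $k$ (H{\aa}stad, Impagliazzo, Levin and Luby \cite{HILL}).

\begin{theorem} \label{equivalence}
Assume that one-way functions exist. Then the following are equivalent:
\begin{enumerate}
\item There is a scheme with advice for $\CC_3$.
\item There is a scheme for monotone P.
\item There is a scheme for monotone NP.
\item There is a witness encryption scheme for NP.
\end{enumerate}
\end{theorem}

\prf
Item 3 implies item 2 and item 2 implies item 1 by the definitions. Item 1 implies
item 4 by Theorem \ref{main}.

That item 4 implies item 3 is the theorem of Komargodski, Naor and Yogev
\cite[Thm.1.1]{KNY}. They state it for one access structure at a time and with
perfect correctness, so we give their argument in our setting.

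Let $C(z,w)$ be a nondeterministic circuit of size at most $\lambda$ for $N$
parties. The dealer picks random seeds $r_1,\dots,r_N\in\bits^\lambda$ and puts
$y_i:=G(r_i)$. Let $\psi$ be the 3CNF obtained by the Cook--Levin reduction from
the statement
$$
\exists z',w,r'_1,\dots,r'_N\ \ \Big(C(z',w)=1\ \wedge\
\bigwedge_{i\in z'}G(r'_i)=y_i\Big)\ .
$$
The dealer encrypts $s$ to $\psi$, using a fixed polynomial in $\lambda$ that
bounds $|\psi|$ as the security parameter. The public share $\sigma_0$ consists of
$y_1,\dots,y_N$ and the ciphertext, and $\sigma_i:=r_i$. An authorized set with a
witness can compute a satisfying assignment of $\psi$ and decrypt.

Now assume that $\exists w\,C(z,w)$ is monotone and let $z$ be unauthorized. The
seeds $r_i$ with $i\notin z$ enter $\sigma_z$ only through $y_i$. Hence replacing
these $y_i$ by uniform strings changes $\sigma_z$ indistinguishably. After the
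replacement, except with probability $N2^{-\lambda}$, none of them is in the range
of $G$. Any $z'$ satisfying the displayed statement would then be an authorized
subset of $z$, contradicting monotonicity. So $\psi$ is unsatisfiable and the
ciphertext hides $s$.
\qed

The scheme for monotone NP obtained from items 1 or 2 calls the given scheme only
as a black box. Like the scheme of \cite{KNY}, it uses the code of $G$.

Public-key encryption follows already from a scheme for one explicit family of
circuits, almost all of which are monotone. For $y\in\bits^{2k}$ let $\varphi_y$
be the 3CNF expressing $\exists r\,G(r)=y$, and let $\CC_G$ be the class of all
circuits $Q_{\varphi_y}$. By Lemma \ref{monotone}, $Q_{\varphi_y}$ is monotone for
all but a fraction $2^{-k}$ of the strings $y$.

\begin{corollary} \label{pke}
Let $G$ be a pseudorandom generator as above. If there is a scheme with advice for
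$\CC_G$, then there is a semantically secure public-key encryption scheme.
\end{corollary}

\prf
We follow \cite{GGSW}. The secret key is a random $r\in\bits^k$ and the public key
is $y=G(r)$. A bit $s$ is encrypted as $\Enc(1^\lambda,\varphi_y,s)$, where
$\lambda$ is a fixed polynomial in $k$ bounding $|\varphi_y|$. The key $r$ gives a
satisfying assignment of $\varphi_y$, so decryption works by Lemma \ref{correct}.

For security replace $y$ by a uniform string, which is an indistinguishable
change. Then $\varphi_y$ is unsatisfiable except with probability $2^{-k}$, and
Lemma \ref{secure} applies.
\qed

\section{Circuit complexity remarks} \label{remarks}

The remarks below concern two ways in which one might try to simplify the
hypothesis of Theorem \ref{main}: lowering the depth, and replacing the class of
circuits by a single function.

\subsection{Depth}

Suppose a DNF with negations computes a monotone function $f$. Delete its
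contradictory terms and then all negative literals. By a classical observation of
Quine, the result still computes $f$. Indeed, it accepts all that $f$ accepts. In
the other direction, the set of positive variables of a consistent term satisfies
that term, so $f$ accepts this set and all its supersets. The case of CNFs is
dual. By \cite{BenLei}, depth two circuits therefore have a perfect scheme
unconditionally. Depth three is thus the first depth at which the negations
matter.

Theorem \ref{main} holds also for OR-AND-OR formulas. The dual
$\neg Q_\varphi(\overline z)$ is such a formula, and it is monotone iff
$Q_\varphi$ is. It accepts the complements $\overline Y$ and rejects the
complements $\overline X$. The inverse of the map (\ref{map}) takes a random
$\overline X$ to a random $\overline Y$ contained in it. Hence Section \ref{we}
applies with $\overline Y,\overline X$ in place of $X,Y$.

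\subsection{Complete functions}

For monotone NP, a scheme for one complete function gives schemes for all
functions \cite[Cor.1.2]{KNY}. One may hope for a similar complete function for
deterministic circuits, to be added to Yao's scheme as a new type of gate. The
construction of Section \ref{gadget} shows that this is unlikely.

Let $f=(f_k)_k$ be a sequence of monotone functions, $f_k$ having $k$ variables.
An {\bf $f$-circuit} is a negation-free circuit built from constants, AND, OR and
the gates $f_k$. Its size is the number of wires.

\begin{theorem}
Let $f$ have circuits of polynomial size. Assume that every polynomial size
sequence of formulas from $\CC_3$ computing monotone functions has equivalent
$f$-circuits of polynomial size. Then
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$, and hence the polynomial hierarchy
collapses. If $f$ is in $\mathrm{P}$ then $\mathrm{coNP}\subseteq\mathrm{MA}$.
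\end{theorem}

\prf
For each length pick an unsatisfiable $\varphi$ of that length for which
$Q_\varphi$ needs the largest $f$-circuit. The assumption, applied to this
sequence, gives a polynomial $q$ such that $Q_\varphi$ has an $f$-circuit of size
$q(|\varphi|)$ for every unsatisfiable $\varphi$.

To prove that $\varphi$ is unsatisfiable, Merlin sends an $f$-circuit $B$ of size
at most $q(|\varphi|)$. Arthur draws independently a random $X$ and a random $Y$,
and accepts iff $B(X)=1$ and $B(Y)=0$. If $\varphi$ is unsatisfiable then a
circuit equivalent to $Q_\varphi$ is always accepted, by Lemma \ref{values}.

Let $\varphi$ be satisfiable. Every $f$-circuit computes a monotone function, so
Lemma \ref{coupling} gives
$$
p\ :=\ \Pr[B(X)=1]\ \le\ \Pr[B(Y)=1]\ .
$$
Arthur thus accepts with probability at most $p(1-p)\le 1/4$.

If $f$ is in P, this is an MA protocol. In general Arthur takes the circuits for
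$f$ as advice, and MA with polynomial advice is contained in NP/poly. The collapse
follows by Yap's theorem \cite{Yap}.
\qed

\section{Concluding remarks} \label{concl}

Given one-way functions, Theorem \ref{equivalence} identifies the assumption
needed for a general scheme for monotone P: it is witness encryption. The schemes
we construct have an exponentially small correctness error, whereas the
definitions in \cite{KNY} ask for none. The error comes from the test in Section
\ref{we}, and we have not tried to remove it.

The proof needs to run the scheme on circuits that it does not know to be
monotone. It tolerates logarithmic advice depending on the circuit, and for
public-key encryption it needs only the single family $\CC_G$. It does not apply
to a collection of unrelated schemes, one for each fixed function. That reading of
the question of \cite{KNY} remains open.

\begin{problem}
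Assume that one-way functions exist and that each monotone language in
$\mathrm{P}$ has an efficient computational secret sharing scheme of its own. Does
witness encryption, or at least public-key encryption, follow?
\end{problem}

For the same reason, our results put no obstacle in the way of schemes for
particular functions such as perfect matching, or of schemes whose dealer receives
a proof that the circuit is monotone. By Lemma \ref{monotone} such a proof for
$Q_\varphi$ would be a refutation of $\varphi$, and the sender in Section \ref{we}
does not have one.

\end{document}
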